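# The ersatz existence theorem without ellipticity, with sharp Hessian bounds at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved that if $H$ is uniformly elliptic, possibly nonconvex, with measurable coefficients, then the equation $\partial_tv=\max(H[v],P[v]-K)$ has a solution with $|D^2v|\le N/\operatorname{dist}(x,\partial\Omega)$. We remove the ellipticity assumption on $H$ altogether, and we replace $1/\operatorname{dist}$ by the optimal bound. Under Krylov's hypotheses on the data this bound is logarithmic. Under a Dini condition the Hessian is bounded in the whole cylinder. For every admissible $H$, the bound is attained by suitable data.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded $C^{1,1}$ open set with inner unit normal $\nu$, and let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. Put
$$Q=(0,T)\times\Omega,\qquad \Sigma=[0,T]\times\partial\Omega,\qquad \partial'Q=\Sigma\cup(\{0\}\times\Omega).$$
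For $z=(t,x)$ let $Q_r(z)=(t-r^2,t]\times B_r(x)$.

Let $\mathbb S$ be the symmetric $d\times d$ matrices with the Euclidean norm, and let $\mathbb S_\delta=\{a\in\mathbb S:\delta I\le a\le\delta^{-1}I\}$. Let $\mathcal P_\delta$ be the class of convex functions on $\mathbb S$ whose gradient lies in $\mathbb S_\delta$ a.e.

Fix $P\in\mathcal P_\delta$ with $P(0)=0$, a constant $K\ge0$, and $g\in W^{1,2}_\infty(Q)$. With time running forward, the *ersatz problem* is
$$\partial_tv=\max\big(H(v,Dv,D^2v,z),\,P(D^2v)-K\big)\ \text{ a.e. in }Q,\qquad v=g\ \text{ on }\partial'Q. \tag{1}$$
We write $H=H(q,M,z)$ with $q\in\mathbb R^{d+1}$ and $M\in\mathbb S$.

### Known results

Following Dong and Krylov [DK], Krylov [K1, Theorem 2.1] solved (1) for $\partial\Omega\in C^2$ and one specially constructed $P$. He assumed that $H$ is Lipschitz and uniformly elliptic in $M$, uniformly continuous in $q$, and that $|H(q,0,z)|\le K_0|q|+\bar H$. His solution satisfies
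$$|v|+|Dv|+|\partial_tv|+\rho\,|D^2v|\le NA,\qquad A:=K+\bar H+\|g\|_{W^{1,2}_\infty(Q)}.$$
He notes that he could not obtain global second-order estimates [K1, Remark 4.2]. The same weight $\rho$ appears in the later elliptic theorem [K2].

In [K3, Theorem 1.14] he allowed general convex $P$, free terms in $L_p$, and mere continuity in $q$. The solutions obtained there lie in $W^{1,2}_p$ with $p<\infty$. The a priori $L_p$ estimates in [K2, K3] do not require ellipticity of $H$, but the existence theorems require uniform ellipticity.

Related regularity results come from free boundary theory. Figalli and Shahgholian [FS] and Indrei and Minne [IM1] proved *interior* $W^{1,2}_\infty$ bounds for convex parabolic equations that hold only where the second derivatives are large. Bounds up to the boundary are known for *elliptic* equations with $C^{2,\alpha}$ data, by Indrei and Minne [IM2] and by Araújo, Minne and Pimentel [AMP].

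Without ellipticity, existence theorems are known for stationary implicit equations (Dacorogna and Marcellini [DM]) and for particular forward–backward equations in divergence form (Höllig [H], Kim and Yan [KY]).

### New results

Our only assumption on $H$ is the following.

**Assumption.** $H$ is a Carathéodory function, that is, continuous in $(q,M)$ and measurable in $z$. For some $\kappa>0$ and $K_0,\bar H\ge0$,
$$H(q,M,z)\le P(M)-\kappa|M|+K_0|q|+\bar H. \tag{2}$$

The hypotheses of [K1] imply (2), both for Krylov's $P$ and for a Pucci operator [K1, Lemma 3.2]. We do not assume that $H$ is monotone or Lipschitz in $M$.

For $f:\Sigma\to\mathbb R^d$ define
$$\omega_f(r)=\frac1r\,\sup_{z_0=(t_0,x_0)\in\Sigma}\ \inf_\ell\ \sup_{\Sigma\cap\overline{Q_r(z_0)}}|f-\ell|,$$
where $\ell$ runs over affine maps of $x$ that are constant in the direction $\nu(x_0)$. Put
$$\omega=\omega_{Dg}+A\,\omega_\nu .$$
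Throughout, $p=d+3$. Constants $N$ depend only on $d,\delta,\kappa,K_0,\Omega,T$, and constants $C$ only on $d,\delta$.

**Theorem 1.** *Under the Assumption:*

*(i) Problem (1) has a solution $v\in W^{1,2}_p(Q)$.*

*(ii) Every such solution satisfies, a.e. in $Q$,*
$$|v|+|Dv|+|\partial_tv|\le NA, \tag{3}$$
$$|D^2v(t,x)|\le N\Big(A+\int_{\min(\rho(x),\sqrt t)}^{\sqrt t}\frac{\omega(r)}r\,dr\Big). \tag{4}$$

**Corollary 2.** *(a) With no further hypotheses, $|D^2v|\le NA\log(e+\sqrt t/\rho)$.*

*(b) If $\int_0^1\omega(r)\,dr/r<\infty$, then $v\in W^{1,2}_\infty(Q)$. This holds if $\partial\Omega\in C^{2,\beta}$ and $\sup_t\|g(t,\cdot)\|_{C^{2,\beta}(\bar\Omega)}<\infty$ for some $\beta\in(0,1)$.*

Part (b) needs neither continuity of $\partial_tg$ nor a compatibility condition at $\{0\}\times\partial\Omega$. Since Theorem 1(ii) applies in particular to Krylov's solution, his other estimates are retained under his hypotheses.

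The next theorem shows that the dependence of (4) on the modulus is optimal, whatever $H$ is.

**Theorem 3.** *Let $d\ge2$, let $\Omega$ coincide with $\{x_d>0\}$ near $0$, and let $H,P,K$ be as above. Let $\vartheta:(0,1]\to(0,1]$ be $C^1$, nondecreasing and concave, and suppose that*
$$I(r):=\int_r^1\frac{\vartheta(s)}s\,ds\to\infty\quad\text{as }r\to0 .$$
*Then there is a time-independent $g\in C^{1,1}(\bar\Omega)$, whose Hessian has oscillation $O(\vartheta(r))$ on balls of radius $r$, with the following property. For every $W^{1,2}_p$ solution of (1) and every $t\in(0,T)$,*
$$\operatorname*{ess\,lim\,sup}_{z\to(t,0)}\ \frac{|D^2v|}{I(\rho)}\ \ge\ c(d,\delta)>0 .$$

For this $g$ we have $\omega_{Dg}=O(\vartheta)$. Taking $\vartheta\equiv1$ shows that the logarithm in Corollary 2(a) is sharp.

Put $\Phi=P-K$ and $F=\max(H,\Phi)$. The proofs use only that $F$ is Carathéodory and
$$|F(q,M,z)-\Phi(M)|\le\big(K+\bar H+K_0|q|-\kappa|M|\big)^+ . \tag{5}$$
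So the results hold for every equation $\partial_tv=F(v,Dv,D^2v,z)$ satisfying (5). An example is $\partial_tv=\Delta v+G(v,Dv,D^2v,z)$, where $G$ is any bounded Carathéodory function vanishing for $|M|$ above a fixed constant. Such equations can be backward parabolic for bounded Hessians. No uniqueness is claimed.

## 2. Standard tools

Write $\nabla^2v=(\partial_tv,D^2v)$ and $\mathcal M(M)=\max_{a\in\mathbb S_\delta}\operatorname{tr}(aM)$. For $\Phi\in\mathcal P_\delta$ we have $\Phi(M)-\Phi(M')=\operatorname{tr}(a(M-M'))$ for some $a\in\mathbb S_\delta$. "Affine" always means an affine function of $x$ alone. Put
$$\langle f\rangle_r=\Big(|Q_r|^{-1}\int_{Q_r}|f|^p\Big)^{1/p}.$$

By the embedding theorem, functions in $W^{1,2}_p(Q)$ and their gradients are Hölder continuous on $\bar Q$, with exponent $1/p$ in the parabolic distance. Also
$$\inf_{\ell\text{ affine}}\ \sup_{Q_r}|v-\ell|\le Cr^2\langle\nabla^2v\rangle_r. \tag{6}$$

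We use the following known results. In (T2) and (T3), $\Phi\in\mathcal P_\delta$ and $\Phi(0)=0$.

**(T1) The Krylov–Tso inequality** [T]. Let $D=(t_0,t_1)\times U$ be bounded. If $y\in W^{1,2}_{d+1}(D)\cap C(\bar D)$ and $y\le0$ on $\partial'D$, then
$$(\sup y^+)^{d+1}\le C(\operatorname{diam}U)^d\int_{\{D^2y\le0\}}(\partial_ty)^+|D^2y|^d. \tag{7}$$
For smooth $y$ this holds with the smaller integrand $(\partial_ty)^+\det((D^2y)^-)$. That integrand is continuous in $\nabla^2y$, so (7) follows by approximation. We also use the Aleksandrov–Krylov estimate and the maximum principle for strong solutions of linear uniformly elliptic and parabolic equations.

**(T2) The Evans–Krylov theorem** (see [K3, Theorem 2.1]). The equation $\partial_th=\Phi(D^2h)$ in $Q_1$ with continuous data on $\partial'Q_1$ has a classical solution. For some $\alpha=\alpha(d,\delta)>0$, the parabolic $\alpha$-Hölder seminorm of $\nabla^2h$ in $Q_{1/2}$ is at most $C\sup|h|$.

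**(T3) $L_p$ estimates** [K3, Lemma 3.4 and Theorem 1.7]. For $v\in W^{1,2}_p(Q_r)$,
$$\langle\nabla^2v\rangle_{r/2}\le C\big(r^{-2}\sup_{Q_r}|v|+\langle\partial_tv-\Phi(D^2v)\rangle_r\big).$$
If $v\in W^{1,2}_p(Q)$ equals $g$ on $\partial'Q$ and $|\partial_tv-\Phi(D^2v)|\le K_0|(v,Dv)|+L$, then
$$\|v\|_{W^{1,2}_p(Q)}\le N\big(L+\|g\|_{W^{1,2}_p(Q)}\big).$$
The term $\sup|v|$ appearing in [K3] has been removed by the maximum principle.

**(T4) Solvability** [K3, Theorem 1.9]. Let $G(M,z)$ be measurable in $z$ and Lipschitz in $M$, with $D_MG\in\mathbb S_{\delta'}$ for some $\delta'>0$ and $G-P$ bounded. Then $\partial_tv=G(D^2v,z)$, $v=g$ on $\partial'Q$, has a solution in $W^{1,2}_p(Q)$. It is unique by the maximum principle.

**(T5) The Lin–Krylov estimate** (see [K3, Theorem 2.3]). There is $\gamma=\gamma(d,\delta')>0$ such that, for measurable $\mathbb S_{\delta'}$-valued $a$ and $y\in W^{1,2}_{d+1}(Q_1)$,
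$$\int_{Q_1}|D^2y|^\gamma\le C(d,\delta')\big(\sup|y|+\|\partial_ty-\operatorname{tr}(aD^2y)\|_{L_{d+1}(Q_1)}\big)^\gamma .$$

## 3. Equations that hold where the Hessian is large

In this section $\Phi\in\mathcal P_\delta$, $L>0$, $|\Phi(0)|\le L$, and $v\in W^{1,2}_p(Q)$ satisfies
$$|\partial_tv-\Phi(D^2v)|\le L\,\mathbf 1_{\{|D^2v|\le L\}}\quad\text{a.e.} \tag{8}$$

Part (a) below is essentially the theorem of [FS]. We prove it by the "linearisation at infinity" argument of Chipot and Evans [CE], which also gives the dichotomy (b).

**Proposition 4.** *(a) If $z$ is a Lebesgue point of $\nabla^2v$ and $Q_r(z)\subset Q$, then for every affine $\ell$,*
$$|\nabla^2v(z)|\le C\big(L+r^{-2}\sup_{Q_r(z)}|v-\ell|\big).$$

*(b) There is $C_*=C_*(d,\delta)$ such that each point of $Q$ has a neighbourhood in which either $|\nabla^2v|\le C_*L$ a.e., or $\partial_tv=\Phi(D^2v)$ a.e.*

*Proof.* Put $f=\partial_tv-\Phi(D^2v)$. Let $m(z,r)$ be the mean of $\nabla^2v$ over $Q_r(z)$, and let $E(z,r)=\langle\nabla^2v-m(z,r)\rangle_r$. We claim that for $0<\theta\le1/4$,
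$$E(z,\theta r)\le C\theta^\alpha E(z,r)+C(d,\delta,\theta)\langle f\rangle_r. \tag{9}$$

By scaling take $z=0$ and $r=1$, and write $m=(\tau,M)$. Averaging the definition of $f$ gives $|\tau-\Phi(M)|\le C(E+\langle f\rangle_1)$. By (6) there is a polynomial $\pi_0=\ell+\Phi(M)t+\frac12Mx\cdot x$ with
$$\sup_{Q_1}|v-\pi_0|\le C(E+\langle f\rangle_1).$$
Let $h$ solve $\partial_th=\Phi(D^2h)$ with $h=v$ on $\partial'Q_1$. The Aleksandrov–Krylov estimate gives $|v-h|\le C\langle f\rangle_1$.

Subtracting a polynomial solution $\pi$ of parabolic degree two replaces $\Phi$ by $\Phi(D^2\pi+\cdot)-\Phi(D^2\pi)\in\mathcal P_\delta$. So (T2) applies to $h-\pi_0$. The second-order parabolic Taylor polynomial $\pi$ of $h$ at $0$ is a solution, and
$$|h-\pi|\le C\theta^{2+\alpha}(E+\langle f\rangle_1)\quad\text{in }Q_{2\theta}.$$
Applying (T3) to $v-\pi$ in $Q_{2\theta}$ proves (9).

Fix $\theta$ so that $C\theta^\alpha\le1/4$ in (9), and call the second constant $C_1$. Write $E_k=E(z,\theta^kr)$ and $m_k=m(z,\theta^kr)$. Then
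$$E_k\le4^{-k}E_0+2C_1L,\qquad |m_{k+1}-m_k|\le C_2E_k .$$
By (8), $f=0$ outside $\{|\nabla^2v|\le L_1\}$, where $L_1=CL$. If $|m_k|>L_1$, Chebyshev's inequality therefore gives $\langle f\rangle_{\theta^kr}\le LE_k/(|m_k|-L_1)$. With $\Gamma=L_1+4C_1L$ we obtain
$$|m_k|\ge\Gamma\quad\Longrightarrow\quad E_{k+1}\le E_k/2 .$$

At a Lebesgue point, $m_k\to\nabla^2v(z)$. If $|m_k|<\Gamma$ infinitely often, then $|\nabla^2v(z)|\le\Gamma$. Otherwise let $j$ be the least index such that $|m_k|\ge\Gamma$ for all $k\ge j$. Then $|\nabla^2v(z)-m_j|\le2C_2E_j$, and either $j=0$ or $|m_j|\le\Gamma+C_2E_{j-1}$. In all cases
$$|\nabla^2v(z)|\le|m(z,r)|+C\big(E(z,r)+L\big). \tag{10}$$
Using (10) with radius $r/2$ and applying (T3) to $v-\ell$ gives (a).

For (b), fix $z_0$ and choose $r$ with $\overline{Q_r(z_0)}\subset Q$ and $E(z_0,r)<3C_1L$. For $z$ near $z_0$, continuity gives $E(z,r)<3C_1L$ and $|m(z,r)-m(z_0,r)|<L$.

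Suppose $|m(z_0,r)|\ge\Gamma+L+6C_1C_2L$. Then induction gives $|m_k|\ge\Gamma$ and $E_k\le2^{-k}E_0$ for all $k$ and all such $z$. Hence $|\nabla^2v|>L_1$, and so $f=0$, a.e. near $z_0$. In the opposite case (10) gives $|\nabla^2v|\le C_*L$ a.e. near $z_0$. ∎

The dichotomy lets us apply the maximum principle to derivatives of $v$, an idea that Krylov implemented with finite differences. In particular, $D_iv$ satisfies an equation only where its gradient is large, in the spirit of Imbert and Silvestre [IS].

**Lemma 5.** *(a) Let $D=(t_0,t_1]\times U\subset Q$ with $U$ open, and let $w=\pm D_iv$. Suppose that $W\in C(\bar D)\cap C^{1,2}(D)$ satisfies*
$$\partial_tW>\mathcal M(D^2W),\qquad |DW|>C_*L\qquad\text{in }D .$$
*If $w\le W$ on $\partial'D$, then $w\le W$ in $D$.*

*(b) Let $\Lambda>C_*L$. If $|v(t,x)-v(s,x)|\le\Lambda|t-s|$ whenever $s=0$ or $x\in\partial\Omega$, then $|\partial_tv|\le\Lambda$ a.e. in $Q$.*

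*Proof.* If $\partial_ty-\mathcal M(D^2y)\le-\varepsilon$ a.e. in $Q_r(z_*)$, then
$$y(z_*)\le\max_{\partial'Q_r(z_*)}y-c\,\varepsilon r^2,\qquad c=c(d,\delta)>0. \tag{11}$$
This is the maximum principle applied to $y-c\varepsilon(|x-x_*|^2+t_*-t)$.

(a) Suppose that $w-W$ has a positive maximum at $z_*\in D$. In the first alternative of Proposition 4(b), $w(t_*,\cdot)$ is $C_*L$-Lipschitz near $x_*$. This forces $|DW(z_*)|\le C_*L$, which is excluded.

So $\partial_tv=\Phi(D^2v)$ near $z_*$. The difference quotients $w^h=\pm(v(t,x+he_i)-v(t,x))/h$ then satisfy $\partial_tw^h\le\mathcal M(D^2w^h)$ near $z_*$. Hence (11) applies to $w^h-W$, with $\varepsilon$ and $r$ independent of small $h$. Letting $h\to0$ contradicts maximality.

(b) Fix $T'<T$, $\varepsilon>0$ and $\sigma=\pm1$. Suppose that
$$\sigma\big(v(t,x)-v(s,x)\big)-\Lambda(t-s)-\varepsilon t,\qquad 0\le s\le t\le T',\quad x\in\bar\Omega,$$
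has a positive maximum at $(t_*,s_*,x_*)$. Then $0<s_*<t_*$ and $x_*\in\Omega$. For small $h>0$, maximality gives
$$\sigma\big(v(t_*,x_*)-v(t_*-h,x_*)\big)\ge\Lambda h,\qquad \sigma\big(v(s_*+h,x_*)-v(s_*,x_*)\big)\ge\Lambda h .$$
So the second alternative of Proposition 4(b) holds at both $(t_*,x_*)$ and $(s_*,x_*)$. Thus (11) applies at $(t_*,x_*)$ to
$$y(t,x)=\sigma\big(v(t,x)-v(t-t_*+s_*,x)\big)-\varepsilon t,$$
again contradicting maximality. Let $\varepsilon\to0$ and $T'\to T$. ∎

## 4. Proof of Theorem 1(ii) and Corollary 2

Put $A_0=K+\bar H+\|g\|_{W^{1,2}_p(Q)}\le NA$. By (5) and (T3),
$$\|v\|_{W^{1,2}_p(Q)}\le NA_0. \tag{12}$$
We may assume $A_0>0$. By embedding, $|v|$, $|Dv|$ and the Hölder seminorm of $Dv$ are at most $NA_0$. By (5), inequality (8) holds with $\Phi=P-K$ and $L=NA_0$.

**Step 1. The time derivative.** The function $u=v-g$ vanishes on $\partial'Q$ and satisfies $|\partial_tu-\operatorname{tr}(aD^2u)|\le NA$ for some $\mathbb S_\delta$-valued $a$. Hence $|u|\le NAt$. Lemma 5(b) gives $|\partial_tv|\le NA$, which completes (3).

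Interpolation applied to $g(t,\cdot)-g(s,\cdot)$ shows that $Dg$ is Lipschitz in the parabolic distance, with constant $NA$. In particular $\omega\le NA$.

**Step 2. Barriers.** There are $k_0\ge1$ and $R_0\le\delta^2/(16dk_0)$, depending only on $\Omega,d,\delta$, with the following property. Take any boundary point as the origin, with $\nu(0)=e_d$, and write $x=(x',x_d)$. Then in $B_{2R_0}$ the set $\Omega$ is $\{x_d>\gamma(x')\}$, with $|\gamma(x')|\le k_0|x'|^2$. Rotations preserve $\mathcal P_\delta$, so we may work in these coordinates.

Fix $t_1\in(0,T)$ and put $R=\min(\sqrt{t_1},R_0)$, so that $\sqrt{t_1}\le NR$. For $r\le R$ let $\mathcal D_r=Q_r(t_1,0)\cap Q$, and define
$$\zeta=x_d+k_0|x'|^2,\qquad \psi_r=\zeta-\frac{\zeta^2}{8r},\qquad \varphi_r=\frac{|x|^2+t_1-t}{r}+m\psi_r .$$
On $\overline{\mathcal D}_r$ we have $0\le\zeta\le2r$, $|D\zeta|\ge1$, and $\mathcal M(D^2\psi_r)\le2dk_0/\delta-\delta/(4r)$. Hence, for $m=m(d,\delta)$ large,
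$$\begin{gathered}\zeta/2\le\psi_r\le\zeta,\qquad D_d\psi_r\ge\tfrac12,\qquad \mathcal M(D^2\psi_r)\le-\frac{\delta}{8r},\\ \varphi_r\ge0,\qquad D_d\varphi_r\ge0,\qquad \partial_t\varphi_r-\mathcal M(D^2\varphi_r)\ge\frac1r .\end{gathered} \tag{13}$$
Moreover $\varphi_r\ge r$ on $\partial'\mathcal D_r\setminus\Sigma$.

Since $|u|\le NAR^2$ in $\mathcal D_R$, the maximum principle gives $|u|\le NAR\varphi_R$ there. Evaluate this on the normal axis at time $t_1$, and use $|u|\le NAt_1$ when $\rho\ge R$. As $t_1$ and the boundary point are arbitrary, we get
$$|u|\le NA\sqrt t\,s\quad\text{in }Q,\qquad s:=\min(\sqrt t,\rho).$$
Proposition 4(a) in $Q_{s/2}(z)$, followed by interpolation in $B_{s/2}(x)$, gives
$$|D^2v|\le NA\sqrt t/s,\qquad |Du|\le NA\sqrt t. \tag{14}$$
In particular, the oscillation of $Dv$ on $\mathcal D_R$ is at most $NAR$.

**Step 3. Tangential derivatives.** Let $z_0=(t_1,0)$, $r_k=4^{-k}R$, and $w=\pm D_iv$ with $i<d$.

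On $\Sigma$ we have $Du=\mu\nu$, where $\mu=\nu\cdot Du$ has Hölder norm at most $NA$. So on $\Sigma$,
$$D_iv=D_ig+\mu(z_0)\nu_i+(\mu-\mu(z_0))\nu_i,\qquad |\nu_i|\le N|x| .$$
For $k\ge1$ there are therefore affine functions $\ell_k(x')$ with
$$|w-\ell_k|\le\varepsilon_kr_k\ \text{ on }\Sigma\cap\overline{\mathcal D}_{r_k},\qquad \varepsilon_k=N\big(\omega(r_k)+Ar_k^{1/p}\big). \tag{15}$$
For $k=0$ take $\ell_0=w(z_0)$ and $\varepsilon_0=NA$. By Step 2, the inequality in (15) then holds on all of $\overline{\mathcal D}_R$.

Comparing (15) for $k$ and $k+1$ at the boundary points with $|x'|\le r_{k+1}/2$ gives
$$|D\ell_{k+1}-D\ell_k|+r_{k+1}^{-1}\sup_{B_{r_{k+1}}}|\ell_{k+1}-\ell_k|\le C(\varepsilon_k+\varepsilon_{k+1}).$$

We claim that
$$w\le\ell_k+b_k\psi_R+a_kr_k\quad\text{on }\overline{\mathcal D}_{r_k}, \tag{16}$$
where $a_0=\varepsilon_0$, $b_0=3C_*L$, and
$$a_{k+1}=\tfrac12a_k+C(\varepsilon_k+\varepsilon_{k+1}),\qquad b_{k+1}=b_k+2ma_k .$$
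The case $k=0$ is clear. Given (16), set
$$W=\ell_k+\varepsilon_kr_k+b_k\psi_R+a_k\varphi_{r_k}.$$
By (15) and (16), $w\le W$ on $\partial'\mathcal D_{r_k}$. By (13), $\partial_tW>\mathcal M(D^2W)$ and $D_dW\ge b_k/2>C_*L$. So Lemma 5(a) gives $w\le W$ in $\mathcal D_{r_k}$. On $\overline{\mathcal D}_{r_{k+1}}$ we have $\varphi_{r_k}\le r_{k+1}/2+2m\psi_R$. This proves (16) for $k+1$.

The function $r\omega(r)$ is nondecreasing, so $\omega(r_k)\le4\omega(r)$ for $r\in[r_k,r_{k-1}]$. Consequently
$$a_n+b_n+|D\ell_n|\le N\Big(A+\sum_{k\le n}\varepsilon_k\Big)\le N\Big(A+\int_{r_n}^R\frac{\omega(r)}r\,dr\Big).$$
Also $|\ell_n(0)-w(z_0)|\le\varepsilon_nr_n$. Using both signs in (16), we obtain for all $i<d$
$$|D_iv-D_iv(z_0)|\le Nr_n\Big(A+\int_{r_n}^R\frac{\omega(r)}r\,dr\Big)\quad\text{in }\mathcal D_{r_n}. \tag{17}$$

**Step 4. The full Hessian.** Let $z_1=(t_1,x_1)$ be a Lebesgue point of $\nabla^2v$. Put $\rho=\rho(x_1)$ and $\lambda=\sqrt d/\delta$. If $\rho\ge R/(4\lambda^2)$, then (14) gives (4).

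Otherwise take the boundary point nearest to $x_1$ as the origin, so that $x_1=\rho e_d$. Put
$$\mathcal B=A+\int_\rho^{\sqrt{t_1}}\frac{\omega(r)}r\,dr,\qquad U=\{|x'|<\lambda\rho,\ |x_d-\rho|<\rho/2\}.$$
Choose $n$ with $r_{n+1}<(\lambda+2)\rho\le r_n$. Since $k_0\lambda^2\rho^2<\rho/2$, we have $U\subset\Omega\cap B_{r_n}$.

By (3) and (8), we can fix $t\in(t_1-\rho^2/4,t_1)$ such that $v(t,\cdot)\in W^2_p(U)$ and $|\operatorname{tr}(aD^2v(t,\cdot))|\le NA$ a.e. in $U$, for some $\mathbb S_\delta$-valued $a$.

Let $y=v(t,\cdot)-\ell$. Here $\ell$ is the affine function with $D_i\ell=D_iv(z_0)$ for $i<d$ that makes $y$ vanish at $(0,\rho/2)$ and $(0,3\rho/2)$. By (17),
$$|y(x',x_d)-y(0,x_d)|\le\eta:=N\mathcal B\rho^2\quad\text{in }\bar U .$$
Let $Y=\max_{|x_d-\rho|\le\rho/2}|y(0,x_d)|$. Then $|y|\le\eta$ on the top and bottom of $U$, and $|y|\le\eta+Y$ on its side. The elliptic maximum principle gives
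$$|y|\le\eta+\frac{Y|x'|^2}{\lambda^2\rho^2}+\Big(\frac Y{\rho^2}+NA\Big)\Big(\frac{\rho^2}4-(x_d-\rho)^2\Big)\quad\text{in }U,$$
because $\operatorname{tr}(aD^2\,\cdot\,)$ of the right side is at most $-2\delta NA$, by the choice of $\lambda$.

Setting $x'=0$ gives $Y\le\eta+Y/4+NA\rho^2$. Hence $|y|\le N\mathcal B\rho^2$ in $U$. By (3), $|v-\ell|\le N\mathcal B\rho^2$ in $Q_{\rho/2}(z_1)$, and Proposition 4(a) gives (4). ∎

*Proof of Corollary 2.* Part (a) follows from $\omega\le NA$. The first assertion of (b) follows from (3) and (4).

Under the Hölder hypotheses, $\omega_\nu(r)=O(r^\beta)$. Interpolation between $C^0$ and $C^{2,\beta}$ gives
$$|Dg(t,x)-Dg(s,x)|=O\big(|t-s|^{(1+\beta)/(2+\beta)}\big).$$
Combine this with Taylor's formula in $x$ and with $(x-x_0)\cdot\nu(x_0)=O(|x-x_0|^2)$ on $\partial\Omega$. The result is $\omega_{Dg}(r)=O(r^{\beta/(2+\beta)})$. ∎

## 5. Existence without ellipticity

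We first solve monotone problems lying between two envelopes of $F$, with the lower-order terms frozen. A Baire category argument then gives a fixed point that is stable in the strong topology. Finally we show that such a fixed point solves the original equation.

The use of category together with fast oscillations is classical for differential inclusions (see [DM]). Lemma 7 below is a strong-topology variant of Fort's essential fixed points [Fo].

### 5.1. Monotone envelopes

Replace $q$ in $F$ by its projection onto a large ball. This preserves (5). By Theorem 1(ii), if the ball is large enough, every solution of the new problem solves the old one. So we may assume that for some $L_0>0$
$$|F(q,M,z)-\Phi(M)|\le L_0\mathbf 1_{\{|M|\le L_0\}}, \tag{18}$$
and that $F(\cdot,\cdot,z)$ is uniformly continuous for each $z$. Define
$$F^+(q,M,z)=\sup_{B\ge0}F(q,M-B,z),\qquad F^-(q,M,z)=\inf_{B\ge0}F(q,M+B,z).$$

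For $B\ge0$ we have $\Phi(M+B)-\Phi(M)\ge\delta|B|$. So both extrema are attained with $|B|\le b:=2L_0/\delta$. Thus $F^\pm$ are Carathéodory functions, nondecreasing in $M$, and $F^-\le F\le F^+$. They satisfy (18) with $L=L_0+b$ in place of $L_0$.

Let $\mu(z,s)$ be the larger of the moduli of continuity of $F^\pm(\cdot,\cdot,z)$. It is bounded for $s\le1$, and $\mu(z,0+)=0$. For a function $w$ we write $F_w(M,z)=F(w(z),Dw(z),M,z)$, and similarly $F^\pm_w$.

Let $\mathcal K$ be the set of $w\in W^{1,2}_p(Q)$ with $w=g$ on $\partial'Q$ and $\|w\|_{W^{1,2}_p}\le R_1$. By (T3), choose $R_1$ so that $\mathcal K$ contains $g$ and every $W^{1,2}_p$ function with these boundary values satisfying
$$|\partial_tv-\Phi(D^2v)|\le L+\operatorname{Lip}\Phi .$$
We give $\mathcal K$ the **uniform** metric, in which it is compact and convex. Convergence in $\mathcal K$ implies uniform convergence of gradients.

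### 5.2. The monotone problems

Let $\operatorname{med}$ denote the median of three numbers. For $w\in\mathcal K$ and $\sigma\in L_{d+1}(Q)$ put
$$G_{w,\sigma}(M,z)=\operatorname{med}\big(F^-_w(M,z),\ \sigma(z)+\operatorname{tr}M,\ F^+_w(M,z)\big).$$
This function is nondecreasing in $M$.

Suppose that $v_1,v_2\in W^{1,2}_p(Q)$ agree on $\partial'Q$, and let $e_i=\partial_tv_i-G_{w,\sigma}(D^2v_i,\cdot)$. Where $D^2(v_1-v_2)\le0$ we have $\partial_t(v_1-v_2)\le e_1-e_2$. So (7), applied to $\pm(v_1-v_2)$, gives
$$\sup|v_1-v_2|^{d+1}\le N\|e_1-e_2\|_{L_{d+1}}\|D^2(v_1-v_2)\|_{L_{d+1}}^d. \tag{19}$$

Let $\varrho_j\ge0$ be a mollifier on $\mathbb S$ supported in $\{|M|\le1/j\}$, and put
$$G^j_{w,\sigma}=\big((1-j^{-1})G_{w,\sigma}+j^{-1}\Phi\big)*\varrho_j .$$
This function is Lipschitz and uniformly elliptic in $M$, with constants independent of $w,\sigma,z$. Moreover
$$|G^j_{w,\sigma}-\Phi*\varrho_j|\le L\mathbf 1_{\{|M|\le L+1\}},\qquad |G^j_{w,\sigma}-G_{w,\sigma}|\le\varepsilon_j(z):=\mu(z,1/j)+\frac{L+\sqrt d}j .$$
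The functions $\varepsilon_j$ tend to $0$ pointwise and boundedly. By (T4), the equation $\partial_tv=G^j_{w,\sigma}(D^2v,\cdot)$ has a unique solution $S^j(w,\sigma)\in\mathcal K$.

**Lemma 6.** *(a) Each $S^j$ is continuous from $\mathcal K\times L_{d+1}$ to $W^{1,2}_{d+1}(Q)$.*

*(b) The maps $S^j$ converge uniformly to a continuous map $S:\mathcal K\times L_{d+1}\to\mathcal K$. The function $v=S(w,\sigma)$ satisfies $\partial_tv=G_{w,\sigma}(D^2v,\cdot)$ a.e.*

*Proof.* (a) Let $(w_n,\sigma_n)\to(w,\sigma)$, $v=S^j(w,\sigma)$ and $y_n=S^j(w_n,\sigma_n)-v$. Then
$$\partial_ty_n-\operatorname{tr}(a_nD^2y_n)=\big(G^j_{w_n,\sigma_n}-G^j_{w,\sigma}\big)(D^2v,\cdot),$$
with ellipticity constants independent of $n$. The right side is bounded and tends to $0$ in measure. Hence $y_n\to0$ uniformly. By (T5) and the equation, $\nabla^2y_n\to0$ in measure. Since $y_n$ is bounded in $W^{1,2}_p$, it tends to $0$ in $W^{1,2}_{d+1}$.

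(b) Uniform convergence follows from (19). Put $v_j=S^j(w,\sigma)$ and $G=G_{w,\sigma}$. By Proposition 4(a), applied with $\Phi*\varrho_j\in\mathcal P_\delta$, the functions $\nabla^2v_j$ are locally bounded uniformly in $j$.

Let $z_0$ be an $L_p$-Lebesgue point of $\nabla^2v$ that is also a Lebesgue point of $G(M',\cdot)$ for all $M'$ in a countable dense set. Write $\nabla^2v(z_0)=(\tau,M)$. Take $\eta>0$ and $M'>M+2\eta I$ from that set. By (6), for suitable affine $\ell_r$ the function
$$y=v-\ell_r-(\tau-\eta)(t-t_0)-\tfrac12M'(x-x_0)\cdot(x-x_0)$$
satisfies $y(z_0)=o(r^2)$, and $y\le-\eta r^2+o(r^2)$ on $\partial'Q_r(z_0)$.

For small $r$ and large $j$, apply (7) to $y+v_j-v+\frac34\eta r^2$ in $Q_r(z_0)$. Where its Hessian is nonpositive we have $D^2v_j\le M'$, so its time derivative is at most $G(M',z)+\varepsilon_j-\tau+\eta$. Letting $j\to\infty$ gives
$$(\eta r^2/2)^{d+1}\le N'r^d\int_{Q_r(z_0)}\big(G(M',z)-\tau+\eta\big)^+dz,$$
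with $N'$ independent of $r$. Letting $r\to0$ yields $G(M',z_0)>\tau-\eta$. Now let $\eta\to0$ and $M'\to M$ to get $G(M,z_0)\ge\tau$. The opposite inequality is symmetric. ∎

### 5.3. A strongly stable fixed point

Let $\mathcal T$ be the closure in $C(\mathcal K,\mathcal K)$ of the set of maps $w\mapsto S(w,\sigma(w))$, where $\sigma:\mathcal K\to L_{d+1}(Q)$ is continuous. It is a nonempty complete metric space. By Schauder's theorem, every $\Theta\in\mathcal T$ has a fixed point.

**Lemma 7.** *There are $\Theta_*\in\mathcal T$ and $u\in\mathcal K$ with the following property. Whenever $\Theta_n\to\Theta_*$ in $\mathcal T$, there are fixed points $u_n$ of $\Theta_n$ with $\|u_n-u\|_{W^{1,2}_p}\to0$.*

*Proof.* We construct nonempty open sets $O_k\subset\mathcal T$ and compact sets $Z_k\subset\mathcal K$ such that every $\Theta\in O_k$ has a fixed point in $Z_k$. Start with $O_0=\mathcal T$ and $Z_0=\mathcal K$.

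By separability, $Z_k$ is covered by countably many closed $W^{1,2}_p$-balls of diameter $2^{-k}$. Their intersections $Z^i$ with $Z_k$ are compact in $\mathcal K$, by weak lower semicontinuity of the norm. The sets
$$\{\Theta\in\mathcal T:\Theta\text{ has a fixed point in }Z^i\}$$
are therefore closed, and they cover $O_k$. By Baire's theorem, one of them contains an open ball $O_{k+1}$ of diameter at most $2^{-k}$ whose closure lies in $O_k$. Let $Z_{k+1}$ be the corresponding $Z^i$.

Now take $\{\Theta_*\}=\bigcap_kO_k$ and $\{u\}=\bigcap_kZ_k$. For each $k$ and all large $n$, $\Theta_n$ lies in $O_k$ and so has a fixed point in $Z_k$. The lemma follows. ∎

We will show that this $u$ solves the equation. Put
$$f^\pm=F^\pm_u(D^2u,\cdot),\qquad E=\{z\in Q:f^-<f^+\}.$$

### 5.4. Directions of oscillation

Suppressing $(q,z)$, define for $\tau\in\mathbb R$ and $\xi\in\mathbb R^d$
$$J(\tau,M,\xi)=\big(F^-(M+\xi\otimes\xi)-\tau\big)^++\big(\tau-F^+(M-\xi\otimes\xi)\big)^++\min_{|B|\le\sqrt d}\big|F(M+|\xi|^2B)-\tau\big| .$$
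This is a Carathéodory function. It is $3$-Lipschitz in $\tau$, and $J(\tau,M,0)\ge|F(M)-\tau|$. It is bounded when $|\tau-\Phi(M)|$ and $|\xi|$ are bounded.

**Lemma 8.** *If $F^-(M)\le\tau\le F^+(M)$, then $J(\tau,M,\xi)=0$ for some $\xi$ with $|\xi|^2\le b$.*

*Proof.* If $\tau=F(M)$, take $\xi=0$. Suppose $\tau>F(M)$; the other case is symmetric.

There is a nonzero $B\ge0$ with $|B|\le b$ and $F(M-B)\ge\tau$. Let $\lambda$ be its largest eigenvalue and $e$ a corresponding unit eigenvector. Let $s\in[0,\lambda]$ be maximal such that $F(M+s'e\otimes e)\le\tau$ for all $s'\in[0,s]$, and put $\xi=\sqrt s\,e$.

The first term of $J$ vanishes because $F^-\le F$. The second vanishes because $\xi\otimes\xi\le B$. If $s<\lambda$, then $F(M+se\otimes e)=\tau$. If $s=\lambda$, then $F=\tau$ at some point of the segment $[M-B,M]$, and $|B|\le\sqrt d\,s$. In both cases the third term vanishes. ∎

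### 5.5. The perturbation

Choose continuous maps $\sigma^0_n$ such that $S(\cdot,\sigma_n^0(\cdot))\to\Theta_*$, and put
$$V_n(w)=S^n(w,\sigma^0_n(w)).$$
By Lemma 6, $V_n\to\Theta_*$ in $C(\mathcal K,\mathcal K)$, and each $V_n$ is continuous into $W^{1,2}_{d+1}(Q)$.

Let $\Xi=\{\xi\in L_1(Q;\mathbb R^d):|\xi|^2\le b\}$. For $(w,\xi)\in\mathcal K\times\Xi$, let $J_n[w,\xi]$ be the function on $Q$ obtained by evaluating $J$ at $q=(w,Dw)$, $(\tau,M)=\nabla^2V_n(w)$ and $\xi$. These functions are bounded uniformly in $n,w,\xi$. For each $n$, the map $J_n:\mathcal K\times\Xi\to L_1(Q)$ is continuous.

Fix $n$ and put $\eta_n=3\|\varepsilon_n\|_{L_1}+1/n$.

**A continuous choice of directions.** We use the patching device familiar from continuous selection theorems [Fr].

The number $\partial_tV_n(w)$ is within $\varepsilon_n$ of the interval $[F^-_w,F^+_w]$ evaluated at $D^2V_n(w)$. By Lemma 8, the pointwise minimum of $J$ over $|\xi|^2\le b$ is at most $3\varepsilon_n$. Choosing near-minimizers measurably from a countable dense set, we find for each $w$ some $\xi\in\Xi$ with $\int J_n[w,\xi]<\eta_n$. The same $\xi$ works in a neighbourhood of $w$.

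By compactness there are finitely many $\xi^i\in\Xi$ and a continuous partition of unity $\lambda_i$ on $\mathcal K$ with
$$\max_{w\in\mathcal K}\sum_i\lambda_i(w)\int_QJ_n[w,\xi^i]<\eta_n .$$
For an integer $l$, let $Y_i(w)$ be the set of $(t,x)\in Q$ such that the fractional part of $lt$ lies in $\big[\sum_{j<i}\lambda_j(w),\sum_{j\le i}\lambda_j(w)\big)$. As $l\to\infty$,
$$\int_{Y_i(w)}f\to\lambda_i(w)\int_Qf,$$
uniformly in $w$ and in $f$ from any compact subset of $L_1(Q)$. So, for large $l$, the continuous map
$$w\mapsto\hat\xi(w)=\sum_i\mathbf 1_{Y_i(w)}\xi^i\in\Xi$$
satisfies $\max_w\int J_n[w,\hat\xi(w)]<\eta_n$.

Next, let $\Gamma_i$ be the open cubes of a fine grid that are contained in $Q$. Take cutoffs $\chi_i\in C_c^\infty(\Gamma_i)$ with $0\le\chi_i\le1$ and $\sum\chi_i$ close to $1$ in $L_1(Q)$. Let $\bar\xi_i(w)$ be the mean of $\hat\xi(w)$ over $\Gamma_i$, and put
$$\xi_n(w)=\sum_i\chi_i\bar\xi_i(w)\in\Xi .$$
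Since $\hat\xi(\mathcal K)$ is compact in $L_1$, we can make $\xi_n(w)$ arbitrarily close to $\hat\xi(w)$ in $L_1$, uniformly in $w$. So we may arrange
$$\sup_w\int_QJ_n[w,\xi_n(w)]<\eta_n. \tag{20}$$

**The oscillation.** For large $k$ put
$$\Psi_n(w)=-k^{-2}\sum_i\chi_i^2\cos\big(k\,\bar\xi_i(w)\cdot x\big).$$
Let $s$ equal $\cos(k\bar\xi_i(w)\cdot x)$ on $\Gamma_i$ and $0$ elsewhere. We choose $k$ so large that, for all $w\in\mathcal K$,
$$|\Psi_n|+|D\Psi_n|+|\partial_t\Psi_n|+|D^2\Psi_n-s\,\xi_n\otimes\xi_n|\le1/n, \tag{21}$$
$$\Big|\int_ED^2\Psi_n:D^2(V_n-u)\Big|\le\frac1n,\qquad \int_E|D^2\Psi_n|^2\ge\frac12\int_E|\xi_n|^4-\frac1n. \tag{22}$$

This is possible for the following reasons.

- The left side of (21) is $O(1/k)$, uniformly in $w$.
- As $k\to\infty$, $D^2\Psi_n(w)$ stays bounded and tends weakly to $0$, uniformly in $w$. The functions $\mathbf 1_ED^2(V_n(w)-u)$ form a compact subset of $L_1$. This gives the first part of (22).
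- By the Riemann–Lebesgue lemma, $|\xi|^4\int_E\chi_i^4\cos(2k\xi\cdot x)\to0$ uniformly over vectors with $|\xi|^2\le b$. This gives the second part.

Put
$$U_n(w)=V_n(w)+\Psi_n(w),\qquad \sigma_n(w)=(\partial_t-\Delta)U_n(w),\qquad \Theta_n(w)=S(w,\sigma_n(w)).$$
The map $\sigma_n$ is continuous into $L_{d+1}$, so $\Theta_n\in\mathcal T$.

By the choice of $\sigma_n$, the residual $|\partial_tU_n-G_{w,\sigma_n(w)}(D^2U_n)|$ is the distance from $\partial_tU_n$ to $[F_w^-(D^2U_n),F_w^+(D^2U_n)]$. By (21), $|s|\le1$, and the monotonicity of $F^\pm$, it is at most
$$J_n[w,\xi_n(w)]+2\mu(z,1/n)+2/n .$$
By (20) and boundedness, this tends to $0$ in $L_{d+1}$, uniformly in $w$. The functions $U_n(w)$ are bounded in $W^{1,2}_p$ and equal $g$ on $\partial'Q$. So (19) gives
$$\sup_w\ \sup_Q|\Theta_n(w)-U_n(w)|\to0. \tag{23}$$
Therefore $\Theta_n\to\Theta_*$.

### 5.6. Proof of Theorem 1(i)

Let $u_n=\Theta_n(u_n)$ be the fixed points given by Lemma 7. From now on $U_n,V_n,\Psi_n,\xi_n$ are evaluated at $w=u_n$. Put
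$$y_n=U_n-u,\qquad h_n=(\partial_t-\Delta)y_n .$$
The sequence $y_n$ is bounded in $W^{1,2}_p$, and $y_n\to0$ uniformly by (23). Hence $Dy_n\to0$ uniformly and $h_n\rightharpoonup0$ in $L_p$.

By Lemma 6,
$$\partial_tu_n=\operatorname{med}\big(F^-_{u_n}(D^2u_n),\ \sigma_n(u_n)+\Delta u_n,\ F^+_{u_n}(D^2u_n)\big).$$
Since $u_n\to u$ **strongly** in $W^{1,2}_p$, and the median is Lipschitz,
$$\operatorname{med}(f^-,\ \partial_tu+h_n,\ f^+)\to\partial_tu\quad\text{in measure}. \tag{24}$$
In particular $f^-\le\partial_tu\le f^+$. So $\partial_tu=F_u(D^2u,\cdot)$ a.e. outside $E$.

On $\{\partial_tu<f^+\}$, (24) gives $h_n^+\to0$ in measure, and hence in $L_1$. As $h_n\rightharpoonup0$, it follows that $h_n\to0$ in $L_1$ of that set. The same argument with $h_n^-$ applies on $\{\partial_tu>f^-\}$. These two sets cover $E$. By the $L_p$ bound, $h_n\to0$ in $L_2(E)$.

For compactly supported $y$, integration by parts gives $\|\nabla^2y\|_{L_2}=\|(\partial_t-\Delta)y\|_{L_2}$. Apply this to $\chi y_n$ with $\chi\in C_c^\infty(Q)$. With $1/p_*=1/2-1/p$ and $N'$ independent of $\chi$, Hölder's inequality gives
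$$\limsup_n\|\nabla^2y_n\|_{L_2(E)}\le\limsup_n\|\chi h_n\|_{L_2}+N'\|\chi-\mathbf 1_E\|_{L_{p_*}}\le2N'\|\chi-\mathbf 1_E\|_{L_{p_*}}.$$
Since $\chi$ is arbitrary, $\nabla^2y_n\to0$ in $L_2(E)$.

By (22),
$$\int_E|D^2y_n|^2\ge\int_E|D^2(V_n-u)|^2+\frac12\int_E|\xi_n|^4-\frac3n .$$
Together with (21), this shows that $\nabla^2V_n\to\nabla^2u$ and $\xi_n\to0$ in measure on $E$. Passing to the limit in (20) yields
$$\int_E|F_u(D^2u,\cdot)-\partial_tu|\le\lim_n\int_EJ_n[u_n,\xi_n]=0 .$$
So $u$ solves the equation a.e. in $Q$. ∎

## 6. Proof of Theorem 3

By (12), there is a constant $L$ such that (8) holds for every solution of (1) whenever $\|g\|_{W^{1,2}_p(Q)}\le1$. Put $\Lambda=C_*L+4$ and $h(r)=\int_0^r\vartheta$. Let
$$g(x)=\chi(x/\varepsilon)\Big(\frac{\Lambda x_1^2}2+\int_0^{x_1}h(|s|)\,ds\Big),$$
where $\chi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$.

The second derivative of the bracket is $\Lambda+\operatorname{sgn}(x_1)\vartheta(|x_1|)$. By concavity of $\vartheta$, the Hessian $D^2g$ has oscillation $O(\vartheta(r))$ on balls of radius $r$. The $W^2_\infty$ norm of $g$ is bounded independently of $\varepsilon$, and $g$ is supported in $B_\varepsilon$. So we can fix $\varepsilon$ with $\|g\|_{W^{1,2}_p(Q)}\le1$.

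With $s=(x_1^2+x_d^2)^{1/2}$, put
$$\beta(x)=h(s)+c\,x_dI(s).$$
The matrix $D^2[h(s)]$ is nonnegative and has $\vartheta(s)/s$ as an eigenvalue. Concavity gives $s\vartheta'\le\vartheta$, and hence $|D^2[x_dI(s)]|\le C\vartheta(s)/s$. So for small $c=c(d,\delta)\in(0,1]$,
$$\mathcal M(-D^2\beta)\le0,\qquad |D_1\beta|\le2\qquad\text{in }B_1\cap\{x_d>0\}.$$

Fix $t_1\in(0,T)$ and a small $r<\min(\varepsilon/2,\sqrt{t_1})$. The boundary is flat near $0$, so we may use $\mathcal D_r,\psi_r,\varphi_r$ from Section 4 with $\zeta=x_d$, and (13) still holds. For $a,a'>0$ set
$$W=-\Lambda x_1-\beta+a\varphi_r+a'\psi_r .$$
Then $\partial_tW>\mathcal M(D^2W)$ in $\mathcal D_r$.

On $\Sigma\cap\overline{\mathcal D}_r$ we have $-D_1v=-D_1g=-\Lambda x_1-\beta\le W$. Choose $a$ so large that $-D_1v\le W$ on the rest of $\partial'\mathcal D_r$, for every $a'>0$.

Where $|x_1|\le r/(2a)$, we have $|D_1W|\ge\Lambda-3>C_*L$. On the rest of $\mathcal D_r$ the gradient of $\beta$ is bounded, so $D_dW>C_*L$ there once $a'$ is large. Lemma 5(a) now gives $-D_1v\le W$ in $\mathcal D_r$.

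Since $D_1v(t_1,0)=0$, evaluation on the normal axis gives, for some constant $N'$,
$$D_1v(t_1,ye_d)-D_1v(t_1,0)\ge c\,yI(y)-N'y,\qquad 0<y<r .$$
Suppose that $|D^2v|\le c'I(\rho)$ a.e. near $(t_1,0)$. Since $Dv$ is continuous, for small $y$ the left side is then at most
$$c'\int_0^yI(s)\,ds\le c'y\,(I(y)+1).$$
As $I(0+)=\infty$, this forces $c'\ge c$. ∎
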